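# 2-Contractive Systems Have an Energy Function: Convergence Rates, Robustness, and Entrainment

Claude

*Autonomous unpublished manuscript*

**Abstract.** A time-invariant system is 2-contractive if its flow shrinks areas exponentially. Much effort has gone into verifying this property, mainly because it implies that bounded solutions converge to equilibria. The known proofs of this implication give no rates and no robustness margins. We show that every 2-contractive system with a bounded Jacobian on a convex set can be written as $(I+S(x))\dot x=-\nabla V(x)$, where $S$ is bounded and skew-symmetric, and both $S$ and $V$ are given by explicit formulas. On a compact convex set, this leads to a necessary and sufficient condition for 2-contraction that involves no compounds. When the Jacobian is Lipschitz, we bound the length of every trajectory in terms of its endpoints. Under the usual logarithmic norm condition, we also prove that the system has a linear asymptotic gain with respect to small inputs, and that its bounded solutions entrain to small periodic inputs of any period. All the estimates are polynomial in a condition number, contain no factor that depends on the dimension, and allow degenerate and non-isolated equilibria. As an application, we obtain an energy function for a class of Hopfield networks with non-symmetric weights and non-smooth activations.

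## I. Introduction

In a contracting system, the distance between any two solutions decays exponentially [2], [3]. This single property has many consequences. A time-invariant contracting system converges to its equilibrium at a known rate. The effect of a disturbance is proportional to its size [4]. Under a $T$-periodic excitation the system *entrains*, that is, every solution converges to a $T$-periodic solution [5].

Contraction rules out multiple equilibria, so it does not apply to switches, associative memories, and many epidemic models. The theory of $k$-contraction [6], [7] asks only that $k$-dimensional volumes shrink, and for $k\ge2$ this allows multi-stability. The standard test involves the $k$-additive compound of the Jacobian. Dalin et al. [1] derived a test that avoids compounds. Later work includes matrix inequalities and feedback design [8], conditions for Lurie systems [9], and a characterization by Riemannian metrics [10].

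Much less is known about what a successful test implies. The central result, due to Smith [11] and to Li and Muldowney [12], is that every bounded solution of a time-invariant 2-contractive system converges to an equilibrium. The proof is by contradiction and relies on Pugh's closing lemma and on center manifolds. Recently, Anikushin [13] replaced the closing lemma by a topological argument valid in metric spaces. It uses a continuous Lyapunov function associated with a compact one-dimensional attractor. Both approaches are qualitative. They do not say how far a solution travels, how long it takes to settle, or how large a disturbance it tolerates.

For systems with inputs, Ref. [14] treats 2-contractive systems driven by an exponential input. Ref. [15] characterizes input-to-state stability of multi-stable systems by Lyapunov functions, which have to be found separately. Ref. [16] proves entrainment to small inputs for systems with a single stable equilibrium.

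Here, we show that each of the three consequences of contraction listed above has a counterpart for 2-contraction. The results are as follows.

1. A 2-contractive system has an explicit $C^1$ energy function on the whole state space, with $\dot V=-|\dot x|^2$ (Theorem 1). Together with an eigenvalue condition at the equilibria, this characterizes 2-contraction on compact convex sets (Theorem 2).
2. Trajectories make no large detours, and their length obeys a dimension-free bound (Theorem 3).
3. Below an explicit input amplitude, which does not depend on the period, the system has a linear asymptotic gain and entrains (Theorem 4).

Several ingredients have a history. The form $(I+S)\dot x=-\nabla V$ is an instance of a decomposition proposed by Ao [17] and worked out for linear systems in [18]. Ref. [19] shows that a system that is already known to have a strict Lyapunov function is a gradient system away from its equilibria. Sweeping a curve along the flow and estimating the resulting area goes back to Hartman and Olech [20], and the evolution of spanning surfaces underlies [11], [12]. Our method turns this into an isoperimetric inequality for arbitrary closed curves and tests it against suitable 1-forms. The principle that a linear isoperimetric inequality forces a tree-like geometry is due to Gromov [21].

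The paper proceeds as follows. Section II collects background material. Section III constructs the energy function and bounds the trajectories. Section IV treats inputs, Section V gives applications, and Section VI concludes.

Throughout, $n\geq2$, $|\cdot|$ is the Euclidean norm, and $\|\cdot\|$ is the induced matrix norm. The singular values of $A$ are $\sigma_1(A)\ge\sigma_2(A)\ge\cdots$. The closed ball with center $p$ and radius $r$ is $B(p,r)$, and $s_+:=\max(s,0)$. The letter $C$ denotes absolute constants, whose value may change from line to line.

## II. Preliminaries

The facts recalled in this section can be found in [1], [6], [7].

### A. Compound matrices

The multiplicative compound $A^{(2)}$ is the matrix of all $2\times2$ minors of $A$. It satisfies $(AB)^{(2)}=A^{(2)}B^{(2)}$. The additive compound of a square matrix is $A^{[2]}:=\frac{d}{d\varepsilon}(I+\varepsilon A)^{(2)}|_{\varepsilon=0}$. If $\dot X=A(t)X$, then $Y:=X^{(2)}$ satisfies $\dot Y=A^{[2]}(t)Y$.

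For $p,q\in\mathbb R^n$, let $p\wedge q:=[\,p\;\;q\,]^{(2)}$. Then $|p\wedge q|$ is the area of the parallelogram spanned by $p$ and $q$, and
$$
A^{(2)}(p\wedge q)=Ap\wedge Aq,\qquad A^{[2]}(p\wedge q)=Ap\wedge q+p\wedge Aq .
$$
For a unit vector $e$, the number $|e\wedge q|$ is the length of the component of $q$ orthogonal to $e$. If $W$ is skew-symmetric, then $p^\top Wq$ depends only on the component of $q$ orthogonal to $p$, so
$$
|p^\top Wq|\le\|W\|\,|p\wedge q|. \tag{1}
$$

### B. Logarithmic norms

Let $|\cdot|_*$ be a norm on $\mathbb R^{\binom n2}$, scaled so that $|y|\le|y|_*\le c|y|$. Its logarithmic norm is $\mu_*(B):=\lim_{\varepsilon\downarrow0}(\|I+\varepsilon B\|_*-1)/\varepsilon$. For $L\ge\eta>0$, the set
$$
\mathcal A:=\{A\in\mathbb R^{n\times n}:\ \|A\|\le L,\ \mu_*(A^{[2]})\le-\eta\}
$$
is closed and convex. If $A(t)\in\mathcal A$ for all $t$, then by Coppel's inequality the transition matrix of $\dot y=A^{[2]}(t)y$ from time $s$ to time $t\geq s$ has norm at most $c\exp(-\eta(t-s))$. For a constant $A\in\mathcal A$, integration gives $\|(A^{[2]})^{-1}\|\le c/\eta$, and thus
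$$
|p\wedge q|\le (c/\eta)\,|Ap\wedge q+p\wedge Aq|. \tag{2}
$$
For the Euclidean norm, $c=1$ and $\mu_2(A^{[2]})$ is the sum of the two largest eigenvalues of $(A+A^\top)/2$.

### C. 2-contraction

Consider the system
$$
\dot x=f(x),\qquad x\in\Omega. \tag{3}
$$
We assume that $\Omega\subseteq\mathbb R^n$ is closed, convex, forward invariant, and has a nonempty interior. We also assume that $f$ is $C^1$ near $\Omega$ and that its Jacobian satisfies $\|J(x)\|\le L$ on $\Omega$. Let $\varphi_t$ denote the flow, and let $\Phi(t,x):=\partial\varphi_t(x)/\partial x$. Recall that $f(\varphi_t(x))=\Phi(t,x)f(x)$.

**Definition 1.** System (3) is *2-contractive* if there exist $c\ge1$ and $\eta>0$ such that
$$
\|\Phi^{(2)}(t,x)\|\le c\exp(-\eta t)\quad\text{for all }t\ge0,\ x\in\Omega. \tag{4}
$$
Increasing $L$ if needed, we take $L\ge\eta$. The *condition number* of the system is $\kappa:=cL/\eta\geq 1$.

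The standard sufficient condition for (4) is
$$
J(x)\in\mathcal A\quad\text{for all }x\in\Omega. \tag{5}
$$
By [1], condition (5) holds for a suitable norm if $\operatorname{tr}J(x)+(n-2)\mu_q(-HJ(x)H^{-1})\le-\eta$ on $\Omega$. Here $H$ is a fixed invertible matrix, and $\mu_q$ is the logarithmic norm induced by the $L_q$ norm, $q\in\{1,2,\infty\}$.

## III. Main Results

This section uses only (4), so it also covers 2-contraction established by a state-dependent metric.

In the proofs in Sections III and IV we rescale time so that $L=1$. Then $c/\eta=\kappa$ and $1/\kappa\le\eta\le1$. We also fix
$$
\delta:=1/(200\kappa^2).
$$

### A. An energy function

Fix $x^0\in\Omega$, and define
$$
S(x):=\int_0^\infty\Phi^\top(t,x)\,(J-J^\top)(\varphi_t(x))\,\Phi(t,x)\,dt,
$$
$$
V(x):=-\int_0^1(x-x^0)^\top\big((I+S)f\big)(x^0+s(x-x^0))\,ds .
$$

**Theorem 1.** *Suppose that (3) is 2-contractive. Then $S$ is continuous and skew-symmetric, $\|S(x)\|\le2\kappa$, $V$ is $C^1$, and*
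$$
(I+S(x))f(x)=-\nabla V(x)\quad\text{for all }x\in\Omega. \tag{6}
$$
*In particular,*
$$
\nabla V^\top f=-|f|^2\quad\text{and}\quad |f|\le|\nabla V|\le3\kappa|f|. \tag{7}
$$

Thus $\dot x=-(I+S)^{-1}\nabla V$. The symmetric part of $(I+S)^{-1}$ is $(I+S^\top S)^{-1}\succeq(1+4\kappa^2)^{-1}I$, so every 2-contractive system is a port-Hamiltonian system with uniformly positive dissipation. If $f$ is a gradient, then $S=0$ and $V$ is the usual potential.

The proof rests on the following isoperimetric inequality. For a closed piecewise $C^1$ curve $\gamma:[0,1]\to\Omega$, define its *flux* by
$$
\mathcal F(\gamma):=\int_0^1|f(\gamma(s))\wedge\gamma'(s)|\,ds .
$$
Pieces of trajectories contribute nothing to the flux, however long they are.

**Lemma 1.** *Suppose that (3) is 2-contractive. For any such curve $\gamma$ and any Lipschitz maps $g,h:\Omega\to\mathbb R^m$,*
$$
\Big|\oint_\gamma g^\top dh\Big|\le\frac{2c}{\eta}\operatorname{Lip}(g)\operatorname{Lip}(h)\,\mathcal F(\gamma).
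$$

*Proof.* Let $\Psi:[0,1]\times[0,\tau]\to\Omega$ be Lipschitz, with $\Psi(0,t)=\Psi(1,t)$. Put $G:=g\circ\Psi$ and $H:=h\circ\Psi$. Green's formula, which extends to Lipschitz maps by mollification, gives
$$
\oint_{\Psi(\cdot,\tau)}g^\top dh-\oint_{\Psi(\cdot,0)}g^\top dh=\int_0^\tau\!\!\int_0^1\big(G_t^\top H_s-G_s^\top H_t\big)\,ds\,dt. \tag{8}
$$
At almost every point the three maps are differentiable, and $|\partial G\,\xi|\le\operatorname{Lip}(g)|\partial\Psi\,\xi|$ for all $\xi\in\mathbb R^2$. Hence $\partial G=P\,\partial\Psi$ for some matrix $P$ with $\|P\|\le\operatorname{Lip}(g)$. Similarly, $\partial H=Q\,\partial\Psi$ with $\|Q\|\le\operatorname{Lip}(h)$. The integrand in (8) is therefore
$$
\Psi_s^\top(Q^\top P-P^\top Q)\Psi_t, \tag{9}
$$
and by (1) its absolute value is at most $2\operatorname{Lip}(g)\operatorname{Lip}(h)|\Psi_s\wedge\Psi_t|$.

First apply this on $[0,1]^2$ to $\Psi(s,t)=\varphi_\tau\big(\gamma(0)+t(\gamma(s)-\gamma(0))\big)$. By (4), the integral of $g^\top dh$ over $\varphi_\tau\circ\gamma$ tends to zero as $\tau\to\infty$.

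Next take $\Psi(s,t)=\varphi_t(\gamma(s))$. Then $\Psi_s=\Phi\gamma'$ and $\Psi_t=\Phi f(\gamma)$, so $|\Psi_s\wedge\Psi_t|\le c\exp(-\eta t)|f(\gamma)\wedge\gamma'|$. Letting $\tau\to\infty$ in (8) proves the lemma. ∎

*Proof of Theorem 1.* The integrand defining $S$ is skew-symmetric, and by (1) and (4) its norm is at most $2c\exp(-\eta t)$. This gives the stated properties of $S$.

Take $g=f$ and $h(x)=x$ in the last step of the proof of Lemma 1. Then $P=J(\Psi)$ and $Q=I$ in (9), and the limit of (8) reads
$$
-\int_0^1\gamma'^\top f(\gamma)\,ds=\int_0^1\gamma'^\top S(\gamma)f(\gamma)\,ds .
$$
So the continuous vector field $(I+S)f$ has zero circulation along every closed curve in $\Omega$. It is therefore the gradient of its line integral from $x^0$, which is $-V$. This proves (6), and (7) follows from $f^\top Sf=0$. ∎

**Example 1.** Theorem 1 has no analogue for $k\ge3$. The system $\dot x_1=x_2$, $\dot x_2=-x_1$, $\dot x_3=-x_3$ is 3-contractive and has nonconstant periodic solutions.

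The next result is a converse. It characterizes 2-contraction without compounds and without a metric.

**Theorem 2.** *Suppose that $\Omega$ is compact. Then (3) is 2-contractive if and only if the following two conditions hold:*

*(a) there exists a $C^1$ function $V$ with $\nabla V^\top f=-|f|^2$ on $\Omega$;*

*(b) at every equilibrium $x^*\in\Omega$, the sum of any two eigenvalues of $J(x^*)$, counted with multiplicity, has a negative real part.*

*Proof.* At an equilibrium, $\Phi^{(2)}(t,x^*)=\exp(tJ^{[2]}(x^*))$, and (b) says that $J^{[2]}(x^*)$ is Hurwitz. Necessity thus follows from (4) and Theorem 1.

Now assume (a) and (b). A compact set of Hurwitz matrices is uniformly exponentially stable. Hence there is a $\tau>0$ such that the compact set $K:=\{x\in\Omega:\|\Phi^{(2)}(\tau,x)\|\ge1/2\}$ contains no equilibrium. By (a), $V-V\circ\varphi_\tau\ge\varepsilon$ on $K$ for some $\varepsilon>0$. So for any $x$, there are at most $N:=(\max V-\min V)/\varepsilon$ indices $j\geq0$ with $\varphi_{j\tau}(x)\in K$. Multiplicativity of the compound gives
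$$
\|\Phi^{(2)}(t,x)\|\le\exp(2\tau(N+1))\,2^{-(t/\tau-N-1)},
$$
which is a bound of the form (4). ∎

Sufficiency can also be deduced from Schreiber's subadditive theorem [22]. The main content of Theorem 2 is the necessity of (a).

### B. Length of trajectories

An energy function alone does not force convergence. A bounded solution of a smooth gradient system may spiral forever toward a circle of equilibria [23]. The next result shows that 2-contractive systems behave much better. For a solution $x$ of (3) and $s\le t$, let
$$
R(s,t):=|x(t)-x(s)|+|f(x(s))|/L .
$$

**Theorem 3.** *Suppose that (3) is 2-contractive. Fix a solution $x$ and times $s\le t$, and let $R:=R(s,t)$. Then:*

*(a) $\int_s^t|\dot x|^2\,d\tau\le3\kappa LR^2$;*

*(b) $|x(\tau)-x(s)|\le44\kappa R$ for all $\tau\in[s,t]$;*

*(c) if $J$ is $M$-Lipschitz on $\Omega$, then $\int_s^t|\dot x|\,d\tau\le C\kappa^{10}R\,(1+MR/L)$.*

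Neither $n$ nor $t-s$ appears in these bounds. They imply a quantitative form of the convergence theorem of [11], [12].

**Corollary 1.** *Every solution of a 2-contractive system either satisfies $|x(t)|\to\infty$ or converges to an equilibrium $x^*$. In the second case, with $d:=|x(0)-x^*|$, we have $|x(t)-x^*|\le89\kappa d$ for all $t\geq0$. If $J$ is also $M$-Lipschitz, then for any $\varepsilon>0$ the total time during which $|f(x(t))|\ge\varepsilon$ is at most*
$$
C\kappa^{10}d\,(1+Md/L)/\varepsilon .
$$

*Proof.* Suppose that $x$ is bounded along some sequence of times tending to infinity. By (a) and (b), $x$ is bounded and $f(x(\cdot))$ is square integrable. So there are times $s_j\uparrow\infty$ with $f(x(s_j))\to0$ and $x(s_j)\to x^*$. Then $R(s_j,s_{j+1})\to0$, and (b) gives $x(t)\to x^*$. The estimates follow from (b) and (c), because $\lim_{t\to\infty}R(0,t)\le2d$. ∎

The order $1/\varepsilon$ that (c) gives for the time spent at speed $\varepsilon$ is attained by $\dot x_1=\varepsilon$, $\dot x_2=-x_2$.

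The proof of Theorem 3 needs two auxiliary results. The first says that a long path that does not return close to itself has a large flux once it is closed up, unless its endpoints are far apart.

**Lemma 2.** *Suppose that (3) is 2-contractive, with $L=1$. Let $\gamma$ be a closed piecewise $C^1$ curve in $\Omega$ consisting of consecutive arcs $\gamma_1,\dots,\gamma_N$ and a closing segment of length $d$. Fix $r>0$. Call an index $i$ separated if $\operatorname{dist}(\gamma_i,\gamma_j)\ge r$ whenever $|i-j|\ge2$. Let $\mathcal I$ be the set of $i\in\{2,\dots,N-1\}$ such that both $i$ and $i+1$ are separated. Then*
$$
\#\mathcal I\le32\kappa\,\mathcal F(\gamma)/r^2+6d/r .
$$

*Proof.* Let $F_i(z):=(1-2\operatorname{dist}(z,\gamma_i)/r)_+$, and put $g:=(F_i)_{i\in\mathcal I}$ and $h:=(F_{i+1})_{i\in\mathcal I}$. At any point, at most two of the $F_j$ with $j$ separated are nonzero. Hence $|g|\le\sqrt2$, and $g$ and $h$ are $(4/r)$-Lipschitz.

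Fix $i\in\mathcal I$. The form $F_i\,dF_{i+1}$ vanishes on $\gamma_j$ for $j<i$, where $F_{i+1}=0$. It also vanishes for $j=i+1$, where $F_{i+1}=1$, and for $j>i+1$, where $F_i=0$. On $\gamma_i$ we have $F_i=1$, while $F_{i+1}$ goes from $0$ to $1$.

So the arcs contribute exactly $\#\mathcal I$ to $\oint g^\top dh$. The segment contributes at most $6d/r$ in absolute value. Now apply Lemma 1. ∎

The second is a cone invariance property. It says that if a 2-contractive linear system has an almost neutral direction, then each solution decays until it aligns with this direction, and never reverses afterwards.

**Lemma 3.** *Let $\dot z=A(t)z$ on an interval with left endpoint $s$, where $A$ is continuous and $\|A(t)\|\le1$. Suppose that the transition matrix of $A^{[2]}(\cdot)$ from $t_1$ to $t_2\ge t_1$ has norm at most $c\exp(-\eta(t_2-t_1))$. Let $e(t)$ be a Lipschitz unit vector with $|Ae|+|\dot e|\le2\delta$ almost everywhere. Then there is a $t^*\in[s,\infty]$ such that*
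$$
|z(t)|\le3\kappa\exp\Big(-\frac{t-s}{2\kappa}\Big)|z(s)|\ \text{ for }t<t^*,\qquad |e\wedge z|\le\tfrac12|e^\top z|\ \text{ for }t\ge t^* .
$$
*If $|e\wedge z|\le|z|/(4\kappa)$ at time $s$, then one can take $t^*=s$.*

*Proof.* Let $y:=e\wedge z$ and $\alpha:=e^\top z$. Then $\dot y=A^{[2]}y+(\dot e-Ae)\wedge z$. By variation of constants $|y|\le m$, where
$$
\dot m=-\eta m+2c\delta|z|,\qquad m(s)=c|y(s)| .
$$
Splitting $z$ into its components along $e$ and orthogonal to $e$ gives $|z|\le|\alpha|+m$ and $|\dot\alpha|\le2\delta|z|+m$.

Let $q:=|\alpha|-2m/\eta$. Whenever $q\le0$ we have $|z|\le3m/\eta$. Since $6\delta\kappa\le\eta/4$, this implies that $\dot m\le-\frac34\eta m$ and $|\dot\alpha|\le\frac54m$, and hence $\dot q\ge0$ almost everywhere on this set. So once $q$ is nonnegative, it remains nonnegative.

Let $t^*$ be the first time at which $q\ge0$. Before $t^*$, the bounds on $\dot m$ and $|z|$ give the first assertion. From $t^*$ on, $|y|\le m\le|\alpha|/2$. Finally, if $|y(s)|\le|z(s)|/(4\kappa)$, then $2m(s)/\eta\le|z(s)|/2\le|\alpha(s)|$, so $t^*=s$. ∎

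*Proof of Theorem 3.* We may assume that the solution is not constant. Let $\gamma$ be the trajectory on $[s,t]$, closed by the segment from $x(t)$ to $x(s)$. This segment has length at most $R$, and $|f|\le R$ on it. Hence $\mathcal F(\gamma)\le R^2$.

**(a)** By (7), $\int_s^t|f|^2\,d\tau=V(x(s))-V(x(t))\le3\kappa R^2$.

**(b)** Let $K:=22\kappa$, and suppose that $|x(\tau)-x(s)|>2KR$. We claim that there exist $s'\in[s,\tau]$ and $t'\in[\tau,t]$ such that
$$
|x(s')-x(s)|\le KR\quad\text{and}\quad R(s',t')\le R/2. \tag{10}
$$
Suppose not, and define the 1-Lipschitz functions
$$
g(z):=\min\{\operatorname{dist}(z,x([\tau,t])),R/4\},\qquad h(z):=\min\{|z-x(s)|,KR\}.
$$
Along $x([s,\tau])$, the form $(R/4-g)\,dh$ vanishes except where $g<R/4$ and $|x-x(s)|\le KR$. Since (10) fails, $|f|>R/4$ at all such points. Therefore, by (a),
$$
\int_{x([s,\tau])}g\,dh\ \ge\ \frac R4\,KR-\int_s^\tau|f|^2\ \ge\ \frac{KR^2}4-3\kappa R^2 .
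$$
On $x([\tau,t])$ we have $g=0$, and the segment contributes at most $R^2/4$ in absolute value. Lemma 1 now gives $K/4-3\kappa-1/4\le2\kappa$, which is false. This proves the claim.

By (10), $|x(\tau)-x(s')|>KR\ge2KR(s',t')$, so the argument can be repeated on $[s',t']$. We obtain subintervals of $[s,t]$ whose values of $R$ tend to zero. This is impossible, since $|f(x(\cdot))|$ has a positive minimum on $[s,t]$.

**(c)** Let $\rho:=\min\{R,\delta/(2M)\}$. Cut the trajectory into consecutive arcs $\gamma_1,\dots,\gamma_N$, ending each arc when it first reaches distance $\rho$ from its initial point. The last arc may end earlier.

*Step 1: the number of arcs.* Let $r:=\rho/(264\kappa)$. If $p\in\gamma_i$, $q\in\gamma_j$ and $|i-j|\ge2$, then a complete arc lies between $p$ and $q$. So (b) gives $\rho\le88\kappa(2|p-q|+|f(p)|)$. Hence $i$ is separated whenever $|f|\le r$ on $\gamma_i$.

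A complete arc on which $|f|$ exceeds $r$ contains a piece of length $r/2$ on which $|f|\ge r/2$. It thus contributes at least $r^2/4$ to the integral in (a). So at most $1+12\kappa R^2/r^2$ indices are not separated, and Lemma 2 yields
$$
N\le C\kappa R^2/r^2\le C\kappa^3R^2/\rho^2 .
$$

*Step 2: the length of an arc.* If $|f|>2\rho$ at the initial point of an arc, then $|f|\ge\rho$ on the whole arc. By (a), these arcs have total length at most $3\kappa R^2/\rho$.

Consider any other arc. On it $|f|\le3\rho$. It lies in a ball $B$ of radius $\rho$, and $J$ varies by at most $\delta$ on $B\cap\Omega$. There are two cases.

Suppose first that $|f(p)-f(q)|\le\delta|p-q|$ for some distinct $p,q\in B\cap\Omega$. Then $e:=(p-q)/|p-q|$ satisfies $|Je|\le2\delta$ on $B\cap\Omega$. Apply Lemma 3 to $z=f(x(\cdot))$. The length travelled before $t^*$ is at most $18\kappa^2\rho$. After $t^*$, the quantity $e^\top\dot x$ has a constant sign and $|\dot x|\le2|e^\top\dot x|$, so the remaining length is at most $4\rho$.

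Otherwise, $|p-q|\le|f(p)-f(q)|/\delta$ on $B\cap\Omega$. Fix $\lambda>0$, and apply (a) between the first and last times on the arc at which $|f|\le\lambda$, if there are any. The corresponding value of $R$ is at most $3\lambda/\delta$. So the part of the arc where $\lambda/2<|f|\le\lambda$ has length at most $54\kappa\lambda/\delta^2$. Summing over $\lambda=3\rho2^{-j}$, $j\ge0$, bounds the length of the arc by $C\kappa^5\rho$.

Combining the two steps, the total length is at most $C\kappa^8R^2/\rho\le C\kappa^{10}R(1+MR)$. ∎

## IV. Robustness and Entrainment

We now add a continuous input:
$$
\dot x=f(x)+u(t). \tag{11}
$$
Since the equilibria may be degenerate, we measure the deviation from rest by $|f(x)|$.

**Theorem 4.** *There is an absolute constant $C$ with the following property. Suppose that (5) holds and that $J$ is $M$-Lipschitz on $\Omega$, with $M>0$. Let $x:[0,\infty)\to\Omega$ be a solution of (11) whose range has diameter at most $D$, where $D\ge L/M$. Assume that*
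$$
\limsup_{t\to\infty}|u(t)|<\frac{L^4}{C\kappa^{18}M^3D^2}. \tag{12}
$$
*Then:*

*(a) $\limsup_{t\to\infty}|f(x(t))|\le C\kappa^5\limsup_{t\to\infty}|u(t)|$;*

*(b) if $u$ is $T$-periodic, then $x$ converges to a $T$-periodic solution of (11).*

The threshold (12) does not involve $T$, $n$, or any information on the equilibria. In particular, it stays positive when the system passes through a bifurcation of equilibria. Different solutions may converge to different periodic solutions.

**Example 2.** Some bound on the amplitude is necessary. The Duffing oscillator $\dot x_1=x_2$, $\dot x_2=x_1-x_1^3-\eta x_2+\beta\cos t$ has $J^{[2]}=-\eta$. If $\beta/\eta$ is a sufficiently large constant and $\eta$ is small, then its period map has a horseshoe [24, Sec. 4.5], so not all bounded solutions entrain. Modifying the cubic term outside a bounded interval makes $L$ and $M$ finite and preserves the horseshoe.

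We turn to the proof of Theorem 4. The idea is that every connected set on which $f$ is small is either a neighborhood of a nondegenerate point or a thin tube. The energy function traps the solution in one such set, and inside a tube the dynamics is essentially scalar.

Recall that $L=1$. Let $\zeta:=\zeta_0\delta$, where $\zeta_0>0$ is a sufficiently small absolute constant. The constants implied by $O(\cdot)$ are absolute and do not depend on $\zeta_0$. Define
$$
r:=\frac{\zeta}{\kappa M},\qquad b:=Mr^2=\frac{\zeta r}\kappa,\qquad Z_a:=\{x\in\Omega:|f(x)|\le a\}.
$$
Note that $b\le r\le D$. For $x,y\in Z_a$ and $z\in\Omega$, the Lipschitz continuity of $J$ gives
$$
\begin{gathered}
|f|\le a+M|x-y|^2\ \text{ on the segment }[x,y],\\
|J(z)(x-y)|\le2a+M|x-y|\max\{|x-z|,|y-z|\}.
\end{gathered} \tag{13}
$$
In particular, if $x,y,z\in Z_b$ are within $O(r)$ of each other, then $|J(z)(x-y)|=O(b)$, and (2) shows that the three points are almost collinear:
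$$
|(x-z)\wedge(y-z)|=O(\zeta r^2). \tag{14}
$$

**Lemma 4.** *Let $\Gamma\subseteq Z_b$ be nonempty, compact and connected, with diameter at most $D$. Then $\Gamma$ is covered by $O(\kappa D^2/r^2)$ balls of radius $r$ centered in $\Gamma$. Moreover, one of the following holds.*

*(H) There is a $p\in\Gamma$ such that $\Gamma\subseteq B(p,r)$ and $\sigma_n(J(p))\ge\delta/2$.*

*(T) There are a function $\theta$ and a unit vector field $e$, defined on $\bigcup_{x\in\Gamma}B(x,r/2)$, such that for all $x,y\in\Gamma$:*

- *(i) $|J(x)e(x)|\le\delta$, and $e$ is $(1/r)$-Lipschitz on $B(x,r/2)$;*
- *(ii) the map $z\mapsto\theta(z)-e(x)^\top z$ is $(1/10)$-Lipschitz on $B(x,r/2)$;*
- *(iii) $|x-y|\le|\theta(x)-\theta(y)|+r/4$.*

*Proof.* Call $p_0,\dots,p_N\in\Gamma$ a *chain* if $|p_i-p_{i-1}|=r$ and $|p_{i+1}-p_{i-1}|\ge r$ for all relevant $i$. For $N\geq1$, put $e_i:=(p_i-p_{i-1})/r$ and $e_0:=e_1$. By (14), $e_{i+1}=\pm e_i+O(\zeta)$, and the minus sign is excluded by $|e_i+e_{i+1}|\ge1$. Therefore
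$$
e_j=e_i+O(\zeta),\quad p_j=p_i+(j-i)re_i+O(\zeta r)\qquad\text{for }|i-j|\le300. \tag{15}
$$

*Step 1: chains do not return.* We claim that $|p_i-p_j|\ge10r$ whenever $j-i\ge11$. If not, choose a violating pair with $m:=j-i$ minimal, and consider the polygon $p_i,\dots,p_{j-1}$. Any two of its non-adjacent edges are at least $r/2$ apart. This follows from (15) if their indices differ by at most $10$, and from minimality otherwise.

The closing segment has length at most $11r$, and by (13) we have $|f|=O(b)$ on the closed polygon. Its flux is thus $O(brm)$. Lemma 2, with $r/2$ in place of $r$, gives $m-3\le O(\zeta)m+132$. Hence $11\le m\le270$, and (15) contradicts $|p_i-p_j|<10r$.

We can therefore apply Lemma 2 to the whole polygon $p_0,\dots,p_N$, whose flux after closing is at most $O(brN)+2D^2$. This gives $N\le O(\zeta)N+O(\kappa D^2/r^2)$, so $N+1=O(\kappa D^2/r^2)$.

*Step 2: a longest chain covers $\Gamma$.* Take a chain with maximal $N\ge0$. We claim that $\min_i|x-p_i|<r$ for all $x\in\Gamma$. Otherwise, by connectedness, there is a $q\in\Gamma$ with $\min_j|q-p_j|=|q-p_i|=r$ for some $i$. If $i\in\{0,N\}$, then $q$ extends the chain. If $0<i<N$, then by (14) and (15) the point $q$ lies within $O(\zeta r)$ of $p_{i-1}$ or $p_{i+1}$. Both are impossible.

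*Step 3: the case $N=0$.* If (H) fails for $p=p_0$, there is a unit vector $v$ with $|J(p_0)v|\le\delta/2$. Take $e:=v$ and $\theta(z):=v^\top z$. Then (i) and (ii) hold. By (2) and (13), $|v\wedge(x-y)|\le\kappa(\delta r+O(b))\le r/4$ for $x,y\in\Gamma$, which gives (iii).

*Step 4: the case $N\ge1$.* Define
$$
\theta_j(z):=jr+e_j^\top(z-p_j),\qquad\psi_j(z):=\frac{(2r-|z-p_j|)_+}{\sum_l(2r-|z-p_l|)_+},
$$
and let $\theta:=\sum_j\psi_j\theta_j$ and $e:=\sum_j\psi_je_j/|\sum_j\psi_je_j|$.

On $B(p_i,3r/2)$, only indices with $|j-i|\le10$ occur, by Step 1, and each $\psi_j$ is $O(1/r)$-Lipschitz. By (15), on this ball $\theta-\theta_i$ is $O(\zeta r)$ and $O(\zeta)$-Lipschitz, while $e-e_i$ is $O(\zeta)$ and $O(\zeta/r)$-Lipschitz. Also, $|J(x)e_i|=O(b/r)=O(\zeta)$ for $x\in\Gamma\cap B(p_i,r)$. This proves (i) and (ii).

Let $P:\mathbb R\to\mathbb R^n$ be the arclength parametrization of the polygon, with $P(0)=p_0$ and with the first and last edges prolonged to rays. By (14) and (15), $|x-P(\theta(x))|=O(\zeta r)$ for all $x\in\Gamma$. Since $P$ is 1-Lipschitz, (iii) follows. ∎

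*Proof of Theorem 4.* Fix any $\varepsilon$ strictly between the two sides of (12). After a shift of time, $|u(t)|\le\varepsilon$ for all $t\ge0$. For (a), it is enough to show that $\limsup|f(x(t))|\le C\kappa^5\varepsilon$. Let $a:=6\kappa\varepsilon$. Since $MD\geq1$, a large constant in (12) ensures that $a\le b/2$.

*Step 1: the solution is eventually trapped in $Z_b$.* By (7), along the solution,
$$
\dot V\le-|f|^2+3\kappa\varepsilon|f|\le-|f|^2/2\quad\text{whenever }|f|\ge a. \tag{16}
$$

We first show that for any $p\in\Omega$, the set $V(Z_a\cap B(p,r))\subset\mathbb R$ has measure $O(\kappa ar)$. Let $d:=\sqrt{a/M}\le r$. Suppose that $v$ is the unit direction between two points of $Z_a\cap B(p,r)$ that are at least $d$ apart. Then (13) gives $|J(p)v|\le3Mr=3\zeta/\kappa$. By (2), any two such directions satisfy $|v\wedge v'|\le6\zeta\le1/2$.

Fix one such $v$, or any unit vector if there is none. Cut the ball into $O(r/d)$ slabs of width $d/2$ orthogonal to $v$. The part of $Z_a\cap B(p,r)$ in each slab has diameter at most $d$. By (7) and (13), $V$ varies on it by at most $6\kappa ad$. Summing over the slabs gives the bound.

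Now suppose that $x([s,t])\subseteq Z_b$. By (16), each value in $(V(x(s)),V(x(t))]$ is first attained at a point of $Z_a$. Applying the covering in Lemma 4 to $x([s,t])$, we obtain
$$
V(x(t))-V(x(s))\le O(\kappa^2aD^2/r)\le b^2/20. \tag{17}
$$
The last inequality holds for a large constant in (12), because $b^2r=M^2r^5$ is an absolute multiple of $\kappa^{-15}M^{-3}$.

Since $V$ is bounded along the solution, (16) implies that $x$ visits $Z_a$ at arbitrarily large times. Suppose that it also leaves $Z_b$ at arbitrarily large times. Choose $s_1$ with $x(s_1)\in Z_a$. Given $s_j$, let $t_j$ be the first later time at which $|f|=b$. Let $s_j'$ be the last time before $t_j$ at which $x\in Z_a$, and let $s_{j+1}$ be the first such time after $t_j$.

On $[s_j,s_j']$ the bound (17) applies. On $[s_j',t_j]$ we have $\big|\frac d{dt}|f|\big|\le2|f|$, so by (16) the energy drops by at least $(b^2-a^2)/8\ge b^2/12$. On $[t_j,s_{j+1}]$ it does not increase. Hence $V(x(s_j))\to-\infty$, a contradiction.

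After another shift of time, the closure $\Gamma$ of $x([0,\infty))$ lies in $Z_b$, and we apply Lemma 4 to it. Let $v(t):=f(x(t))$ and, in the periodic case, $z(t):=x(t+T)-x(t)$. Then
$$
\dot v=J(x)v+J(x)u,\qquad\dot z=A(t)z,
$$
where $A(t)\in\mathcal A$ is the average of $J$ over the segment $[x(t),x(t+T)]$. For (b), it suffices to prove that
$$
\sum_j|z(jT)|<\infty. \tag{18}
$$
Indeed, $x(jT)$ then converges. By Gronwall's inequality, $x(jT+\cdot)$ converges uniformly on $[0,T]$, and the limit extends to a $T$-periodic solution.

*Step 2: case (H).* Let $A_0:=J(p)$ and $\nu:=\delta/(48\kappa)$. We claim that
$$
|(A_0-i\omega I)w|\ge4\nu|w|\quad\text{for all }\omega\in\mathbb R,\ w\in\mathbb C^n. \tag{19}
$$
This is clear for $|\omega|>2$, so let $|\omega|\le2$ and $|w|=1$. Multiplying $w$ by a phase, we may write $w=w_1+iw_2$ with real orthogonal vectors such that $|w_1|\ge|w_2|$. Write $(A_0-i\omega I)w=g_1+ig_2$, and let $\xi$ be the norm of this vector. Then
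$$
A_0w_1\wedge w_2+w_1\wedge A_0w_2=g_1\wedge w_2+w_1\wedge g_2,
$$
so (2) gives $|w_1||w_2|\le\kappa\xi$. Thus $|w_2|\le\sqrt2\kappa\xi$, and
$$
\delta/(2\sqrt2)\le|A_0w_1|\le\xi+2|w_2|\le4\kappa\xi .
$$
This proves (19).

Let $y$ be a bounded solution of $\dot y=\tilde A(t)y+g(t)$ on $[0,\infty)$, with $\|\tilde A\|\le1$, $\|\tilde A-A_0\|\le\nu$ and $|g|\le\varepsilon'$. For $\tau\ge1$, let $Y(t):=\min(t,1)\exp(-\nu|t-\tau|)y(t)$ for $t\geq0$, and $Y(t):=0$ for $t<0$. Put
$$
G:=\varepsilon'/\sqrt\nu+\exp(-\nu(\tau-1))\sup|y| .
$$
By (19) and Plancherel's theorem,
$$
4\nu\|Y\|_{L^2}\le\|\dot Y-A_0Y\|_{L^2}\le2\nu\|Y\|_{L^2}+G .
$$
Hence $\|Y\|_{L^2}\le G/(2\nu)$ and $\|\dot Y\|_{L^2}\le2G/\nu$. Therefore $|y(\tau)|^2\le\|Y\|_{L^2}\|\dot Y\|_{L^2}\le G^2/\nu^2$.

Since $Mr\le\nu$, this applies to both $v$ and $z$. For $y=v$ it gives $\limsup|v|\le\varepsilon\nu^{-3/2}\le C\kappa^5\varepsilon$. For $y=z$ we have $\varepsilon'=0$, so $z$ decays exponentially and (18) holds.

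*Step 3: case (T), entrainment.* Write $e=e(x(t))$. By (i), $|\dot e|\le2b/r\le\delta/2$. When $|z|\le r/2$ we also have $|Ae|\le\delta+Mr\le3\delta/2$. So Lemma 3 applies on every interval on which $|z|\le r/2$.

Let $q(t):=\theta(x(t+T))-\theta(x(t))$, and consider the inequality
$$
|q(t)|\ge|z(t)|/2. \tag{20}
$$
By (iii), it holds when $|z|\ge r/2$. By (ii), it holds when $|z|\le r/2$ and $|e\wedge z|\le|e^\top z|/2$. Moreover, when $|z|=r/2$, (2) and (13) give
$$
|e\wedge z|\le\kappa(\delta|z|+O(b))\le|z|/(4\kappa).
$$

If $|z|\ge r/2$ at some time, the last assertion of Lemma 3 therefore shows that (20) holds at all later times. If not, Lemma 3 applies on $[0,\infty)$. Then either $z$ decays exponentially, which gives (18), or (20) again holds for all large $t$.

So assume that (20) holds for all large $t$. Unless $z\equiv0$, the vector $z$ never vanishes, and hence $q$ eventually has a constant sign. The tail of $\sum_j|q(jT)|$ then telescopes. It is finite because $\theta$ is bounded on $\Gamma$, and (18) follows from (20).

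*Step 4: case (T), the gain.* Let $\lambda:=\limsup|v|$. We show that $\lambda\le\varepsilon/\delta=200\kappa^2\varepsilon$. Suppose instead that $\varepsilon<\delta\lambda$. The vector $y:=e\wedge v$ satisfies
$$
\dot y=J^{[2]}y+(\dot e-Je)\wedge v+e\wedge Ju .
$$
So on the limit set $\Lambda\subseteq\Gamma$ of the solution,
$$
|f|\le\lambda\quad\text{and}\quad|e\wedge f|\le\kappa(2\delta\lambda+\varepsilon)\le3\kappa\delta\lambda. \tag{21}
$$
Choose $p\in\Lambda$ with $|f(p)|=\lambda$. Changing the signs of $\theta$ and $e$ if needed, we have $e(p)^\top f(p)\ge0.9\lambda$.

There must be a $p'\in\Lambda$ with $\theta(p')=\theta(p)$ and $e(p')^\top f(p')\le\lambda/2$. Otherwise, compactness and (ii) would give $\frac d{dt}\theta(x(t))\ge\lambda/4$ for almost all large $t$ at which $\theta(x(t))$ lies in some fixed interval around $\theta(p)$. Then $\theta(x(t))$ would eventually stay outside this interval, contradicting $p\in\Lambda$.

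Let $w:=p-p'$. By (iii), $|w|\le r/4$. By (ii), $|e(p)^\top w|\le|w|/10$, so $|w|\le2|e(p)\wedge w|$. Write $f(p)-f(p')=\bar Aw$, where $\bar A\in\mathcal A$ is the average of $J$ over $[p',p]$. Then $|\bar Ae(p)|\le2\delta$. By (i) and (21),
$$
|e(p)\wedge\bar Aw|\le6\kappa\delta\lambda+b|w|/r .
$$
Now (2) yields $|w|/2\le(2\kappa\delta+\zeta)|w|+6\kappa^2\delta\lambda$, and so $|w|\le24\kappa^2\delta\lambda=0.12\lambda$.

The values of $e^\top f$ at $p$ and $p'$ thus differ by at most $(1+b/r)|w|\le0.24\lambda$. By the choice of $p$ and $p'$, they differ by at least $0.4\lambda$. This contradiction proves the bound on $\lambda$. ∎

## V. Applications

We start with linear systems, where the energy function has a closed form, and then turn to nonlinear ones.

### A. LTI systems

Let $f(x)=Ax$ with $A^{[2]}$ Hurwitz. Then $S$ is constant and solves $A^\top S+SA=A^\top-A$. With $x^0=0$, the energy is $V(x)=-\frac12x^\top(I+S)Ax$. This is a linear decomposition of the kind studied in [18].

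**Example 3.** For the saddle $A=\begin{bmatrix}1&3\\0&-2\end{bmatrix}$ we get $S=\begin{bmatrix}0&3\\-3&0\end{bmatrix}$ and $V(x)=\frac12(-x_1^2+6x_1x_2+11x_2^2)$. Differentiating gives $\dot V=-(x_1+3x_2)^2-4x_2^2=-|Ax|^2$, as (7) requires.

### B. Non-smooth systems and Hopfield networks

The closing lemma and the center manifold theorem require a $C^1$ vector field. Our constants in Theorem 1 and Theorem 3(a),(b) depend only on $\kappa$ and $L$, so this requirement can be dropped.

**Corollary 2.** *Let $f:\mathbb R^n\to\mathbb R^n$ be Lipschitz, with $J(x)\in\mathcal A$ for almost all $x$. Then there is a locally Lipschitz function $V$ such that $V(x(s))-V(x(t))=\int_s^t|\dot x|^2\,d\tau$ along all solutions of (3). Every solution either tends to infinity or converges to a single equilibrium.*

*Proof.* Mollifications $f_j$ of $f$ converge uniformly to $f$. They satisfy (5), because $\mathcal A$ is closed and convex. Their solutions converge to those of (3) uniformly on bounded time intervals.

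By (7), their energy functions, normalized by $V_j(0)=0$, are equi-Lipschitz on bounded sets. A subsequence therefore converges locally uniformly to a function $V$. The energy identity and Theorem 3(a),(b) pass to the limit. The proof of convergence in Corollary 1 uses only these two bounds. ∎

Consider the Hopfield network
$$
\dot x=-\alpha x+W\phi(x)+u^0+u(t),\qquad\phi(x)=(\phi_1(x_1),\dots,\phi_n(x_n))^\top, \tag{22}
$$
where $u^0$ is constant. Hopfield's energy function [25] requires a symmetric $W$. Convergence under 2-contraction, for $C^1$ activations and constant inputs, was studied in [1], [9]. Condition (23) below is a slight relaxation of the one in [9].

**Proposition 1.** *Suppose that every $\phi_i$ is 1-Lipschitz and that*
$$
\eta:=2\alpha-\sigma_1(W)-\sigma_2(W)>0. \tag{23}
$$
*Let $\kappa:=3\alpha/\eta$.*

*(a) For $u\equiv0$, the network has an energy function as in Corollary 2, and every bounded solution converges to an equilibrium.*

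*(b) Suppose that $\phi_i=\tanh$ for all $i$, and that $u$ is continuous and $T$-periodic with $\max|u|\le\alpha/(C\kappa^{18}n)$. Then every solution of (22) converges to a $T$-periodic solution.*

*Proof.* Almost everywhere, $J=-\alpha I+W\Delta$, where $\Delta$ is diagonal and $\|\Delta\|\le1$. By Ky Fan's maximum principle, the two largest eigenvalues of the symmetric part of $W\Delta$ sum to at most $\sigma_1(W)+\sigma_2(W)$. So $J\in\mathcal A$, with the Euclidean norm, $c=1$ and $L=3\alpha$. Corollary 2 gives (a).

For (b), we can take $M=2\alpha$. Every solution eventually stays in $B(u^0/\alpha,3\sqrt n)$, so Theorem 4 applies with $D=6\sqrt n$. ∎

Part (a) covers ReLU and saturation activations. Condition (23) allows $\sigma_1(W)>\alpha$, and hence multi-stability. For example, it holds for the bistable three-neuron network in [1], where $\alpha=1/0.49$ and all the weights equal one. It continues to hold after any perturbation of $W$, symmetric or not, of norm at most $1/2$.

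### C. Computing an equilibrium

The energy function also gives an explicit step size for Euler's method. Running the method does not require knowing $V$.

**Corollary 3.** *Suppose that (3) is 2-contractive. Let $x^{j+1}=x^j+hf(x^j)$, with $h=1/(3\kappa L)$, and assume that the iterates lie in $\Omega$. Then, with $R:=|x^N-x^0|+|f(x^0)|/L$,*
$$
\sum_{j=0}^{N-1}|f(x^j)|^2\le18\kappa^2L^2R^2 .
$$
*In particular, if the iterates are bounded, then all their limit points are equilibria.*

*Proof.* Let $x=x^j$ and $y=x+sf(x)$, with $s\in[0,h]$. By (6) and skew-symmetry,
$$
\nabla V(y)^\top f(x)=-|f(x)|^2-f(x)^\top(I+S(y))(f(y)-f(x))\le-(1-3\kappa Ls)|f(x)|^2 .
$$
Integrating over $s$ gives $V(x^{j+1})\le V(x^j)-\frac h2|f(x^j)|^2$. Sum over $j$, and use $V(x^0)-V(x^N)\le3\kappa LR^2$, which follows from (7). ∎

### D. From local to global stability

Li and Wang [26] showed that $A$ is Hurwitz if and only if $A^{[2]}$ is Hurwitz and $(-1)^n\det A>0$. This is used in [1] to test local stability. Classical global results require a compact absorbing set [27] or a lower bound on $|f|$ at infinity [20]. In our setting neither is needed.

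**Corollary 4.** *Suppose that (3) is 2-contractive and has an equilibrium $x^*\in\Omega$. Suppose also that every equilibrium in $\Omega$ is locally attractive. This holds, for example, if $(-1)^n\det J>0$ at every equilibrium. Then $x^*$ is the only equilibrium in $\Omega$, and it is globally asymptotically stable in $\Omega$.*

*Proof.* The basin of $x^*$ is open in $\Omega$. By Corollary 1, every solution starting in it satisfies $|x(t)-x^*|\le89\kappa|x(0)-x^*|$. By continuity, so does every solution starting in its closure.

Such a solution is bounded, so it converges to some equilibrium. The basin of that equilibrium is open and therefore meets the basin of $x^*$, so the two equilibria coincide. Thus the basin of $x^*$ is both open and closed, and it equals $\Omega$. The same estimate gives Lyapunov stability. ∎

## VI. Conclusion

Tests for 2-contraction have mainly been used to conclude that bounded solutions converge. We showed that the same tests also certify an explicit energy function, dimension-free bounds on transients, a linear asymptotic gain, and entrainment to small periodic inputs. The common source of these results is the isoperimetric inequality in Lemma 1.

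We made no attempt to optimize the powers of $\kappa$. We do not know whether the diameter $D$ can be removed from the threshold (12), or whether Theorem 4(a) holds for vector fields that are only Lipschitz. It would also be useful to combine the port-Hamiltonian form (6) with the feedback designs in [8], in order to shape the energy of a multi-stable closed-loop system.
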